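\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{guarantee}[theorem]{Guarantee}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Weighted $K$-Medians and Facility Location\\ Below the Harmonic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give approximation algorithms for non-metric weighted $k$-medians and facility location that lose nothing in the assignment cost. Let $n$ be the number of customers and $\Delta$ the most that one facility can serve.

A randomized rounding scheme for both problems multiplies the facility cost by $\ln\Delta-\ln\ln\ln\Delta+O(1)$, and $\Delta$ can be replaced by a cost-weighted average. We prove that this ratio is optimal, up to the additive constant, among local rounding schemes. For weighted $k$-medians we also give a deterministic polynomial-time algorithm that matches the assignment cost of the best integer solution at facility cost $(\ln n-\ln\ln n)k$. These results improve the $[d+H_\Delta k]$ and $[(1+\epsilon)d;\ln(n+n/\epsilon)k]$ guarantees of Young (2000).
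\end{abstract}

\section{Problem definitions}

An instance consists of facilities $f$ with costs $\cost(f)\ge0$, a set of $n\ge2$ customers $c$, and distances $\dist(f,c)\in[0,\infty]$. No triangle inequality is assumed. For a set $F$ of facilities write $\dist(F,c)=\min_{f\in F}\dist(f,c)$. The \emph{facility cost} of $F$ is $\cost(F)=\sum_{f\in F}\cost(f)$, and its \emph{assignment cost} is $\dist(F)=\sum_c\dist(F,c)$.

{\bf Facility location} asks to minimize $\cost(F)+\dist(F)$. {\bf Weighted set cover} is the case in which every distance is $0$ or $\infty$. {\bf Weighted $k$-medians} asks to minimize $\dist(F)$ subject to $\cost(F)\le k$, for a given $k>0$. A problem is \emph{unweighted} if all facilities cost $1$.

A {\bf fractional solution} $x^*$ satisfies $0\le x^*(f,c)\le x^*(f)$ and $\sum_f x^*(f,c)=1$, and uses only finite distances. Its facility cost is $\sum_f\cost(f)x^*(f)$ and its assignment cost is $\sum_{f,c}\dist(f,c)x^*(f,c)$. Given a bound $k$ on its facility cost, its {\bf load} is
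\[
\frac1k\sum_{f,c}\cost(f)\,x^*(f,c).
\]
The load is at most $\Delta$, the largest number of customers at finite distance from one facility. If no facility costs more than $1$, the load is also at most $n/k$.

We borrow the bracket notation of \cite{Y00}. Suppose some solution has assignment cost $d$ and facility cost $k$. A $[d';k']$-approximation algorithm returns $F$ with $\dist(F)\le d'$ and $\cost(F)\le k'$. A $[d'+k']$-approximation algorithm bounds only the sum. Our statements say whether the solution of comparison is fractional or integer.

\section{Background}

In the 1970s Johnson, Lov\'asz and Chv\'atal proved that the greedy algorithm for set cover has ratio $H_\Delta=1+\frac12+\dots+\frac1\Delta$ \cite{J,Lo,Ch}. In 1982 Hochbaum extended this to facility location \cite{Ho}. In 1992 Lin and Vitter introduced filtering and obtained $[(1+\epsilon)d;(1+1/\epsilon)(1+\ln n)k]$ for $k$-medians \cite{LV}.

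In 2000 Young obtained $[d+H_\Delta k]$ for facility location. For weighted $k$-medians he obtained $[(1+\epsilon)d;\,k\ln(n+n/\epsilon)+\max_f\cost(f)]$ \cite{Y00}. These are the guarantees we improve.

For unweighted $k$-medians, Chrobak, Kenyon, Noga and Young removed the $\epsilon$ in 2008, using $O(k\log n)$ facilities \cite{CKNY}. In 2025 Young reached $[d;(1+2\ln(n/k))k]$ \cite{Y25}. He asked whether the coefficient $2$ can be lowered, and whether the weighted problem admits ratio $O(\log(n/k))$.

Even for set cover, the published improvements on $H_\Delta$ that we know of are bounded by a constant. With unit costs about $0.64$ can be saved \cite{FY}. With weights, Gupta, Lee and Li save $\Omega(\log^2\Delta/\Delta)$ for fixed $\Delta$ \cite{GLL}. In terms of $n$, Slav\'{\i}k showed that the unweighted greedy algorithm has ratio $\ln n-\ln\ln n+O(1)$ \cite{Sl}. Cygan, Kowalik and Wykurz improve the weighted greedy algorithm by covering the last few elements optimally \cite{CKW}.

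The leading terms cannot be improved. Unless P${}={}$NP, ratio $(1-\epsilon)\ln n$ is impossible \cite{Fe,DS}, and so is $\ln\Delta-C\ln\ln\Delta$ for some constant $C$ \cite{Tr}. A note of Harris gives the lower bound $\ln n-O(\ln\ln n)$ under the Exponential Time Hypothesis \cite{Ha}.

\section{Results}

For $\Lambda\ge16$ let $\alpha(\Lambda)=\ln\Lambda-\ln\ln\ln\Lambda$.

\begin{theorem}\label{main}
There are an absolute constant $C$ and a randomized algorithm with the following property. Given a fractional solution with assignment cost $d$, facility cost at most $k$ and load at most $\Lambda$, where $\Lambda\ge16$, it runs in expected polynomial time and always returns $F$ with
\[
\dist(F)\le d,\qquad \cost(F)\le(\alpha(\Lambda)+C)\,k+\max_f\cost(f).
\]
A variant always returns $F$ with $\dist(F)+\cost(F)\le d+(\alpha(\Lambda)+C)k$.
\end{theorem}

Against integer solutions we may assume $\max_f\cost(f)\le k$. So, with costs scaled to be at most $1$, the theorem answers both of the above questions from \cite{Y25}. For facility location and weighted set cover it beats $H_\Delta$ by an unbounded amount.

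The term $\ln\ln\ln\Delta$ is the right one for \emph{local} schemes. These decide on each facility from a neighborhood whose radius is an arbitrary function of $\Delta$ (see Section~\ref{sec:local}).

\begin{theorem}\label{local}
The best ratio of a local rounding scheme for weighted set cover is $\alpha(\Delta)\pm O(1)$. The lower bound holds even with unit costs.
\end{theorem}

In terms of $n$, and against integer solutions, we save more and need no randomness.

\begin{theorem}\label{det}
Weighted $k$-medians has a deterministic polynomial-time algorithm that is a $[d;(\ln n-\ln\ln n)k]$-approximation against integer solutions.
\end{theorem}

This matches the lower bound of \cite{Ha} up to the coefficient of $\ln\ln n$. We do not prove that Theorem~\ref{main} is optimal among all polynomial-time algorithms. Our constants are large and not optimized, so the gains over $H_\Delta$ are asymptotic.

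Most of the work is in the scheme of Fig.~\ref{scheme}. Ordinary sampling is stopped when each facility has about $\mu=\Theta(\ln\ln\Lambda)$ uncovered customers. Continuing it would cost a further $k\ln\mu$, and we finish for $O(k)$ instead. If pairs of uncovered customers share few facilities, a version of the R\"odl nibble does this \cite{Ro,Ka,ABKV}. The difficulty is the customers that share many. We show that such customers make the facilities uneven in value, and that this unevenness pays for covering them faster.

We treat real arithmetic as exact. Polynomially many bits of precision would suffice.

\section{Two bounds for Poisson sampling}

A \emph{column} is a set $S$ of customers with a cost $w_S\ge0$. It stands for a facility serving those customers. Different columns may have the same customers, and a subset of a column is a column of the same cost. A \emph{weighting} $z$ gives weights $z_S\ge0$ to a finite list of columns. Write
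\[
w(z)=\sum_S w_Sz_S,\qquad z(c)=\sum_{S\ni c}z_S,\qquad z(c,c')=\sum_{S\ni c,c'}z_S,\qquad
z(P,Q)=\sum_{c\in P,\,c'\in Q}z(c,c').
\]
To \emph{sample} $z$, draw independent Poisson variables $X_S$ with means $z_S$ and pick the columns with $X_S>0$. This costs at most $w(z)$ in expectation. A customer \emph{survives} if no picked column contains it, which has probability $e^{-z(c)}$.

Our first bound says that survivors cannot be spread too evenly. For example, suppose $x$ has total weight $k$, and let $U$ be the survivors of a sample of $tx$. Suppose $U$ always has a subset that meets a fraction $b$ of the columns (by weight) once each and meets no column twice. Then the bound gives $b^2\le2E|U|/(tk)$. Like the Chernoff--Wald bound of \cite{Y00}, it controls an expected maximum through a sum of exponentials.

\begin{lemma}\label{max}
Let $x$ be a weighting, let $t>0$, and let $b_S\ge0$ be constants. Let $U$ be the survivors of a sample of $tx$. Then
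\[
E\,\max_{I\subseteq U}\ \sum_S x_S\Big[b_S|I\cap S|-(1+b_S)\binom{|I\cap S|}{2}-\frac{b_S^2}2\Big]\ \le\ \frac{E|U|}{t}.
\]
\end{lemma}

\begin{proof}
Define
\[
R=\prod_S(1+b_S)^{X_S}e^{-tx_Sb_S},\qquad
\Psi(I)=\sum_Sx_S\big((1+b_S)\mathbf 1[I\cap S\ne\emptyset]-|I\cap S|\big).
\]
Each factor of $R$ has mean $1$. The event $I\subseteq U$ says that $X_S=0$ for every $S$ meeting $I$. So for fixed $I$,
\[
E\big[R\,\mathbf 1[I\subseteq U]\big]\,e^{t\Psi(I)}=e^{-t\sum_Sx_S|I\cap S|}=\prod_{c\in I}e^{-tx(c)}.
\]
Summing over all $I$ gives $E[R\sum_{I\subseteq U}e^{t\Psi(I)}]=\prod_c(1+e^{-tx(c)})\le e^{E|U|}$. By Jensen's inequality, $E\ln R+t\,E\max_{I\subseteq U}\Psi(I)\le E|U|$. Now
\[
E\ln R=t\sum_Sx_S(\ln(1+b_S)-b_S)\ge-t\sum_Sx_Sb_S^2/2,
\]
and $\mathbf 1[i\ge1]\ge i-\binom i2$ for integers $i\ge0$. The claim follows.
\end{proof}

\begin{lemma}\label{indep}
Let $U$ be the survivors of a sample of $z$. For sets $P,Q$ of customers, the law of $(P\cap U,Q\cap U)$ is within total variation distance $2z(P,Q)$ of the product of its marginals.
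\end{lemma}

\begin{proof}
The columns meeting both sets have weight at most $z(P,Q)$. Redraw their variables $X_S$ and use the new values for $Q$ only. This yields an independent pair. It equals the original pair unless one of the old or new values is nonzero.
\end{proof}

\section{From assignment costs to covering}\label{sec:filter}

We begin with filtering \cite{LV}, and then recover the assignment cost that filtering usually loses. Fix $0<\epsilon\le1/2$ and a fractional solution $x^*$ with assignment cost at most $d$, facility cost at most $k$ and load at most $\Lambda$. Put
\[
b_c(r)=\sum_{f:\,\dist(f,c)\le r}x^*(f,c),\qquad r_c=\min\{r:b_c(r)\ge1-\epsilon\},\qquad L=\frac{k}{1-\epsilon}.
\]
Let $x'(\cdot,c)\le x^*(\cdot,c)$ be the nearest $1-\epsilon$ units of the assignment of $c$. For each $f$, make a column of cost $\cost(f)$ from each distinct set $\{c:x'(f,c)\ge u\}$ with $0<u\le x^*(f)$. Its weight is the length of the corresponding interval of $u$, divided by $1-\epsilon$. This weighting $x$ satisfies
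\begin{equation}\label{input}
x(c)=1\ \text{ for all }c,\qquad w(x)\le L,\qquad \sum_Sw_Sx_S|S|\le\Lambda L.
\end{equation}
Picking a column means opening its facility, which is within distance $r_c$ of each customer $c$ in the column. Define the \emph{capped cost}
\[
g(F)=\sum_c\min\{r_c,\dist(F,c)\}=\sum_c\int_0^{r_c}\mathbf 1[\dist(F,c)>r]\,dr .
\]
It equals $\dist(F)$ if $F$ contains the facilities of a cover by columns.

Write $g=g_0+g_1$, where $g_0$ integrates over the $r$ with $b_c(r)\le1/2$ and $g_1$ over the other $r<r_c$. Let $d_0$ and $d_1$ be the same sums of integrals with integrand $1-b_c(r)$. The assignment cost of $x^*$ is $\sum_c\int_0^\infty(1-b_c(r))\,dr$, so $d_0+d_1\le d$. If $d_1=0$ then $g_1$ vanishes identically, and we read $g_1/d_1$ as $0$.

\begin{lemma}\label{filter}
{\rm(a)} In deterministic polynomial time one can find $F_0$ with $g_0(F_0)\le d_0$ and $\cost(F_0)\le2k+\max_f\cost(f)$. One can also find $F_0'$ with $g_0(F'_0)+\cost(F'_0)\le d_0+2k$.

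{\rm(b)} If $F$ contains the facilities of a sample of $tx$, then $E\,g_1(F)\le e^{-t/2}d_1/\epsilon$.
\end{lemma}

\begin{proof}
(a) Open each $f$ independently with probability $p_f=1-e^{-2x^*(f)}$. The expected cost is at most $2k$. Since $e^{-2b}\le1-b$ for $0\le b\le1/2$, we have $E\,g_0\le d_0$. The method of conditional expectations gives $F_0'$.

For $F_0$ use pipage rounding \cite{AS}. Open all free facilities. While two probabilities are fractional, move them in opposite directions so that $\sum_fp_f\cost(f)$ is unchanged. The function $E\,g_0$ is a nonnegative combination of products of factors $1-p_f$, so it is concave along this line. Hence we can make one of the two integral without increasing it. Round the last fractional probability up.

(b) For $r<r_c$ with $b_c(r)>1/2$, we have $\Pr[\dist(F,c)>r]\le e^{-t/2}$ and $1-b_c(r)>\epsilon$.
\end{proof}

\section{Deterministic algorithm for weighted $k$-medians}

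As in \cite{CKW}, we finish the last customers by dynamic programming. The best integer solution may serve those customers far beyond their radii $r_c$. We make up for this by lowering the capped cost.

\begin{guarantee}\label{detg}
Let $n$ be sufficiently large and let $p$ be an integer with $\ln n\le p\le n^{1/3}$. Suppose an integer solution $F^\circ$ has facility cost at most $k$ and assignment cost $d<\infty$. Given $k$, in deterministic time $3^p$ times a polynomial, one can find $F$ with $\dist(F)\le d$ and $\cost(F)\le(\ln(n/p)+11)k$.
\end{guarantee}

\begin{proof}
Delete the facilities costing more than $k$ and solve the linear program. Apply Section~\ref{sec:filter} with $\epsilon=1/\ln n$, and put $t=\ln(n/p)$. The \emph{excess} of $c$ under $F$ is $\max\{0,\dist(F,c)-r_c\}$. Let $Y(P)$ be the total excess of the customers in $P$ under $F^\circ$, and let $Y$ be the total over all customers. Thus $g(F^\circ)=d-Y$.

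A \emph{run} takes a set $W$ of at most $(t+3)p$ customers and has three steps.

\emph{Step 1.} Consider a sample of $tx$, with facilities $F_1$ and survivors $U$. By Lemma~\ref{filter}(b),
\[
E\Big[\frac{\cost(F_1)+2L|U|/p}{(t+3)L}+\frac{g_1(F_1)}{d_1}+|U\cap W|\Big]
\le\frac{t+2}{t+3}+e^{-t/2}\ln n+\frac{(t+3)p^2}{n}<1 .
\]
The conditional expectations are explicit sums of products, so we can find an outcome of value less than $1$. It has $g(F_0\cup F_1)\le d$, $|U|\le(t+3)p$ and $U\cap W=\emptyset$.

\emph{Step 2.} Starting from $F_0\cup F_1$, repeatedly add the facility that lowers $g$ most per unit cost, as in \cite{Wo}. Stop when the added cost reaches $k$ or no facility lowers $g$. The separate decreases offered by the members of $F^\circ$ sum to at least $g-g(F^\circ)$. So while this gap is positive, adding $f$ multiplies it by at most $1-\cost(f)/k$. The gap starts at most $Y$ and therefore ends at most $Y/2$. Now $g\le d-Y/2$, and the added cost is at most $2k$.

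\emph{Step 3.} Split $U$ into $\lceil|U|/p\rceil$ groups of size at most $p$. Round the facility costs up to multiples of $k/p$. For each group $P$, add a set of rounded cost at most $2k$ that minimizes the total excess of $P$. A dynamic program finds it: a state is a subset of $P$ and a budget, and a transition assigns part of the subset to one facility. The at most $p$ facilities of $F^\circ$ serving $P$ are a candidate, so the resulting excess is at most $Y(P)$.

Customers outside $U$ have no excess. So the run has assignment cost at most $d-Y/2+Y(U)$. Its facility cost is at most
\[
3k+\cost(F_1)+2k+2k(|U|/p+1)\le(t+3)L+7k\le(t+11)k .
\]
Make one run with $W=\emptyset$, and a second with $W$ equal to the first run's $U$. The two sets $U$ are disjoint, so one has $Y(U)\le Y/2$. Return the run with the smaller assignment cost.
\end{proof}

Theorem~\ref{det} follows with $p=\lceil e^{11}\ln n\rceil$. For bounded $n$, try all sets of at most $n$ facilities, and note that $\ln n-\ln\ln n\ge1$.

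\section{Randomized rounding for weighted set cover}\label{sec:cover}

In this section $\Lambda$ exceeds a sufficiently large absolute constant, and
\[
K=\lfloor(\ln\Lambda)^{1/2000}\rfloor,\qquad \mu=\ln K,\qquad t=\ln(\Lambda/K),\qquad s=\ln(K/\mu).
\]
Thus $t\ge K^{1999}$, $\mu/2\le s\le\mu$ and $t+s=\alpha(\Lambda)+O(1)$.

\begin{figure}[t]
\centering
\fbox{\parbox{0.93\textwidth}{
{\bf input:} a weighting $x$ satisfying \eqref{input}.\\
{\bf output:} a cover of expected cost at most $(t+s+O(1))L$.\\[4pt]
1. Sample $tx$. Join survivors that share many columns by an edge.\\
2. Solve \eqref{qp} for each cost class, and build weightings $z$ and $\xi$ (Lemma~\ref{prep}).\\
3. Sample $z$. Build a weighting $z'$ that covers customers with many surviving neighbors\\
\hspace*{1em} quickly, and a weighting $\xi'$ whose columns are small independent sets (Lemma~\ref{crowd}).\\
4. Repeatedly sample and reweight, halving the column size each time (Lemma~\ref{halve}).\\
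5. Pick the cheapest column of each remaining customer.}}
\caption{The rounding scheme. Steps 2--4 also cover some customers separately.}
\label{scheme}
\end{figure}

\begin{guarantee}\label{cover}
Given $x$ satisfying \eqref{input}, the scheme in Fig.~\ref{scheme} covers all customers at expected cost at most $(\alpha(\Lambda)+O(1))L$. Its running time is polynomial in $\Lambda$ and the input size.
\end{guarantee}

Assume that all $x_S$ are positive. Sample $tx$, also pick all columns of cost zero, and let $U$ be the survivors. Put $u_S=|S\cap U|$ and $v_c=\sum_{S\ni c}w_Sx_S$. Then
\begin{equation}\label{price}
E\sum_{c\in U}v_c=E\sum_Sw_Sx_Su_S\le KL .
\end{equation}
To \emph{buy} $c$ is to pick its cheapest column, at cost at most $v_c$, and delete $c$ from all columns. We ignore any other customers that this happens to cover.

Call $S$ \emph{big} if $u_S>K^2$, and let $\bar x$ be $x$ without the big columns. Define a graph $G$ on $U$ by joining $c\ne c'$ if $\bar x(c,c')>K^{-50}$. This graph stays fixed from now on. Let $N^i[c]$ be the ball of radius $i$ around $c$, and let $N[c]=N^1[c]$. Degrees are at most $K^{52}$, so $|N^{12}[c]|\le K^{625}$.

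A weighting $z$ on subsets of $U$ is \emph{tame} if its columns have size at most $K^2$ and $z(c,c')\le K^{10}\bar x(c,c')$ for all $c,c'$, equal or not. Then $z(c)\le K^{10}$, and $z(c,c')\le K^{-40}$ whenever $c'\notin N[c]$.

\subsection{Reweighting the columns}

We want to give extra coverage to customers that lie close to many others in their columns. For $c\in S\cap U$ define
\[
\ell_{cS}=4\sqrt{(\mu/K)\min\{|S\cap N^6[c]|,\,K\}}\ \le\ 4\sqrt\mu\ \le\ s/2 .
\]
Let \emph{class} $\mathcal C_i$ consist of the columns with $2^i\le w_S<2^{i+1}$. For such a column put $\omega_S=w_S/2^i$, and write $x(\mathcal C_i)$ for the weight of the class. A class is \emph{significant} for $c$ if its columns containing $c$ have weight at least $1/K$. Let $U_i$ be the survivors for which $\mathcal C_i$ is significant. For each class solve this convex quadratic program in real variables $h_S$:
\begin{equation}\label{qp}
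\text{minimize }\sum_{S\in\mathcal C_i}x_S\Big(\omega_Sh_S+\frac{h_S^2}{s}\Big)
\quad\text{subject to}\quad\sum_{S\in\mathcal C_i,\,S\ni c}x_S(h_S-\ell_{cS})\ge0\quad(c\in U_i).
\end{equation}
The demands $\ell_{cS}$ can be of order $\sqrt\mu$, but meeting them costs only $O(L)$.

\begin{lemma}\label{qplem}
The optimal solutions satisfy $h_S\ge-s$, $\ \sum_Sw_Sx_Sh_S^2=O(s^2L)$ and $E\sum_Sw_Sx_Sh_S\le O(L)$.
\end{lemma}

\begin{proof}
Fix a class; sums over $S$ range over it. Let $y_c\ge0$ be optimal Lagrange multipliers, with $y_c=0$ outside $U_i$, and let $y(S)=\sum_{c\in S}y_c$. Then $h_S=\frac s2(y(S)-\omega_S)\ge-s$. By duality the optimal value is
\begin{equation}\label{dual}
V_i=\sum_Sx_S\Big[\sum_{c\in S\cap U}y_c\ell_{cS}-\frac s4(y(S)-\omega_S)^2\Big].
\end{equation}
The constant solution $s$ is feasible, so $V_i\le3s\,x(\mathcal C_i)$. Since $\omega_Sh_S\ge-2s$, we get $\sum_Sx_Sh_S^2\le5s^2x(\mathcal C_i)$. This gives the second claim.

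If $y_c>0$, the constraint of $c$ is tight. Then some $S\ni c$ has $h_S\le\ell_{cS}\le s/2$, and so $y_c\le y(S)\le3$.

Let $\pi_S$ be the sum of $y_cy_{c'}$ over ordered pairs $c,c'\in S\cap U$ with $c'\in N^{12}[c]$. Write $B_c=S\cap N^6[c]$. By Cauchy--Schwarz, with all indices in $S\cap U$,
\[
\sum_cy_c\sqrt{|B_c|}=\sum_{c''}\sum_{c\in B_{c''}}\frac{y_c}{\sqrt{|B_c|}}
\le\Big(u_S\sum_{c,c'}y_cy_{c'}\frac{|B_c\cap B_{c'}|}{\sqrt{|B_c||B_{c'}|}}\Big)^{1/2}\le\sqrt{u_S\pi_S}.
\]
Hence $\sum_cy_c\ell_{cS}\le4\sqrt{\mu u_S\pi_S/K}\le32\mu u_S/(Ks)+s\pi_S/8$, and
\begin{equation}\label{value}
V_i\le\sum_Sx_S\Big[\frac{32\mu u_S}{Ks}+\frac s8\big(\pi_S-2(y(S)-\omega_S)^2\big)\Big].
\end{equation}

We bound the last term by Lemma~\ref{max}. Let $a=K^{-627}$ and $b_S=a\omega_S\le1/K$. Given $U$, mark each $c\in U_i$ independently with probability $ay_c$. Let $I$ consist of the marked $c$ with no other marked customer in $N^{12}[c]$. Over the marks,
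\[
E|I\cap S|\ge(1-1/K)\,a\,y(S),\qquad E\binom{|I\cap S|}2\le\frac{a^2}2\big(y(S)^2-\pi_S\big).
\]
So the bracket in Lemma~\ref{max} has mean at least
\[
\frac{a^2}2\Big[\pi_S-(y(S)-\omega_S)^2-\frac{(y(S)+\omega_S)^2}K\Big]
\ge\frac{a^2}2\Big[\pi_S-2(y(S)-\omega_S)^2-\frac{32}K\Big].
\]
The maximum over $I\subseteq U_i$ is at least the mean over the marks. Condition on the sample outside $\mathcal C_i$. Apply Lemma~\ref{max} to $\mathcal C_i$, restricted to the customers that survive the other columns and for which $\mathcal C_i$ is significant. Removing the conditioning gives
\[
E\sum_Sx_S\big(\pi_S-2(y(S)-\omega_S)^2\big)\le\frac{32\,x(\mathcal C_i)}K+\frac{2E|U_i|}{a^2t}.
\]
Also $|U_i|\le K\sum_Sx_Su_S$. Multiply \eqref{value} by $2^i$, sum over the classes and use \eqref{price}:
\[
E\sum_{\text{all }S}w_Sx_Sh_S\le E\sum_i2^iV_i\le\frac{32\mu L}{s}+\frac{4sL}K+\frac{sK^2L}{4a^2t}=O(L).\qedhere
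\]
\end{proof}

\begin{lemma}\label{prep}
At expected cost $O(L)$ we can cover and delete some customers of $U$, and find tame weightings $z$ and $\xi$ on the rest, with the following properties. Write $q(B)=\sum_{c\in B}e^{-z(c)}$.
\begin{itemize}
\item[(i)] $E\,w(z)\le(s+O(1))L$ and $E\,w(\xi)\le6L$.
\item[(ii)] $1\le\xi(c)\le3$ and $\xi(c,c')\le3\bar x(c,c')$ for all remaining $c,c'$.
\item[(iii)] Every column $A$ of $\xi$ has $|A|\le K$, $q(A)\le\mu$, and $q(A\cap N^3[c])\le1$ for all $c$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma_S=s+4+h_S\ge4$. By Lemma~\ref{qplem}, $\sum_Sw_Sx_S\gamma_S^2=O(s^2L)$. Call $S$ \emph{exceptional} if it is big or $\gamma_S>K$. Using \eqref{price}, the sum of $w_Sx_S$ over exceptional columns has mean $O(L/K)$. By Cauchy--Schwarz, the sum of $w_Sx_S\gamma_S$ over them has mean $O(sL/\sqrt K)$.

Consider the customers for which $\sum x_S\gamma_S\ge1$, summed over their exceptional columns. Sample the exceptional columns with weights $\mu x_S\gamma_S$. Each such customer survives with probability at most $1/K$, and we buy it if it does. Delete all these customers, and ignore the effect of this sample on the others. Also buy every $c$ whose cheapest column costs at most $v_c/K$. By \eqref{price}, all this costs $O(L)$ in expectation. Restrict all columns to the remaining customers.

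Let $c$ remain. Its exceptional columns have $x$-weight below $1/4$. Its columns costing more than $Kv_c$ have weight below $1/K$, and its other columns lie in at most $2\log_2K+2$ classes. So its columns in insignificant classes have weight at most $\eta=(2\log_2K+3)/K$. Let $\ell_c=\sum x_S\ell_{cS}$, summed over its columns in significant classes.

Put $z_S=x_S\gamma_S$ on the non-exceptional columns. This weighting is tame, and Lemma~\ref{qplem} bounds its cost. By the constraints of \eqref{qp},
\begin{equation}\label{rate}
z(c)\ge(1-\eta)(s+4)+\ell_c-1\ge s+\ell_c+2 .
\end{equation}
We use only $z(c)\ge s+\ell_c$.

To define $\xi$, take each non-exceptional $S$. Keep those $c\in S$ for which its class is significant and $\ell_{cS}\le4\ell_c$. Each customer keeps weight at least $1-\frac14-\eta-\frac14\ge\frac13$. Cut the kept set into at most $1+u_S/K$ pieces of size at most $K$, and give each piece weight $3x_S$. This proves (i) and (ii).

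A piece $A$ of $S$ has $q(A)\le Ke^{-s}=\mu$. Let $B=A\cap N^3[c]$ and $\nu=\mu|B|/K$. Every $c'\in B$ has $B\subseteq S\cap N^6[c']$, so $\ell_{c'}\ge\ell_{c'S}/4\ge\sqrt\nu$. Thus $q(B)\le\nu e^{-\sqrt\nu}\le1$.
\end{proof}

\subsection{Customers with many neighbors}

Each remaining step samples one weighting and then reweights the columns of another according to their survivors. We write $A^*$ for the set of survivors in $A$. The next lemma shows that the effect on a customer is concentrated.

\begin{lemma}\label{conc}
Let $z$ and $\xi$ be tame, sample $z$, and fix a customer $c$. For each column $A\ni c$ of $\xi$ fix sets $P_A\subseteq A\setminus N[c]$ and $Q_A\subseteq A$. Suppose no member of $\bigcup P_A$ is equal or adjacent to a member of $\bigcup Q_A$. Let $\phi_A\in[0,K^4]$ be a function of $P_A^*$, and let $\chi_A\in[0,1]$ be a function of $Q_A^*$. Then
\[
\Pr\Big[\,\Big|\sum_{A\ni c}\xi_A\chi_A(\phi_A-E\phi_A)\Big|>\frac1K\Big]\le\frac1{K^2}.
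\]
\end{lemma}

\begin{proof}
Expand the second moment of the sum. The term for $(A,A')$ would vanish if $P_A^*$ were independent of the survivors in $Q=Q_A\cup Q_{A'}\cup P_{A'}$. By Lemma~\ref{indep} it is at most $4K^8\xi_A\xi_{A'}z(P_A,Q)$.

We have $z(P_A,Q_A\cup Q_{A'})\le2K^4K^{-40}$. For any $c''$, the columns $A'$ with $c''\in P_{A'}$ have $\xi$-weight at most $K^{-40}$. Since $\sum_{c''}z(c',c'')\le K^{12}$ for every $c'$, it follows that $\sum_{A'}\xi_{A'}z(P_A,P_{A'})\le K^{14}K^{-40}$. As $\xi(c)\le K^{10}$, the second moment is at most $12K^{-8}$. Apply Chebyshev's inequality.
\end{proof}

In the next two lemmas, expectations are conditional on all earlier steps. Let $j_0$ be the power of two with $\mu\le j_0<2\mu$.

\begin{lemma}\label{crowd}
Take $z$ and $\xi$ from Lemma~\ref{prep}, and sample $z$. After buying some survivors, each customer with probability $O(\mu/K^2)$, we can find tame weightings $z'$ and $\xi'$ on the other survivors, and a number $q_A\in[1/K,1/4]$ for each column $A$ of $\xi'$, such that:
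\begin{itemize}
\item[(i)] each column $A$ of $\xi'$ is independent in $G$, has $|A|\le j_0$, and has $e^{-z'(c)}\le q_A$ for all $c\in A$;
\item[(ii)] $1\le\xi'(c)\le6$ and $\xi'(c,c')\le6\bar x(c,c')$;
\item[(iii)] $E\,w(z')$ and $E\sum_Aw_A\xi'_A\sqrt{q_A}$ are $O(w(\xi))$.
\end{itemize}
\end{lemma}

\begin{proof}
For a column $A$ of $\xi$ put $\deg_A(c)=|A^*\cap N[c]|$. Fix a power of two $m$ with $1\le m\le K$. We build a weighting $z^m$ of expected cost at most $2m^{-1/4}w(\xi)$ that serves the pairs $(c,A)$ with $\deg_A(c)\ge m$.

Let $\theta=m^{1/4}$ and $\beta=(\ln\theta)/m$, so that $\beta\theta^2\le1/5$. Let $\rho(B)$ be the largest size of a subset of $B$ with at most $m$ members in each ball $N[c]$, $c\in U$. Put $\phi(B)=\min\{e^{\beta\rho(B)},K^2\}$. The function $\rho$ is monotone, and it grows by at most $1$ when a customer is added. Moreover,
\begin{align}
\rho(B)&\le\rho(B\setminus N[c])+m,\label{up}\\
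\rho(B)&\ge\rho(B\setminus N^3[c])+m\qquad\text{if }|B\cap N[c]|\ge m.\label{down}
\end{align}
The second inequality holds because no ball of radius one meets both $N[c]$ and the complement of $N^3[c]$.

Let $Z_A(p)=E\,\phi(A^*)^p\ge1$ for $0\le p\le2$. For $c\in A$, inequality \eqref{up} and Lemma~\ref{indep} give
\[
E\big[\mathbf 1[c\in A^*]\phi(A^*)^p\big]\le\theta^2E\big[\mathbf 1[c\in A^*]\phi(A^*\setminus N[c])^p\big]\le\theta^2\big(e^{-z(c)}+K^{-2}\big)Z_A(p).
\]
Summing over $c$ in any $B\subseteq A$,
\begin{equation}\label{key}
\beta\,E\big[|B^*|\,\phi(A^*)^p\big]\le\tfrac15\big(q(B)+1/K\big)Z_A(p).
\end{equation}
We use this twice. First take $B=A$. Since $\ln\phi(A^*)\le\beta|A^*|$, we get $Z_A'(p)\le\frac15(\mu+1)Z_A(p)$, and so $Z_A(2)\le K$. Next take $B=A\cap N^3[c]$ and $p=1$. Since $\phi(A^*\setminus B)\ge(1-\beta|B^*|)\phi(A^*)$ and $q(B)\le1$,
\begin{equation}\label{far}
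E\,\phi(A^*\setminus N^3[c])\ge\tfrac34Z_A(1).
\end{equation}

Give the column $A^*$ the weight
\[
z^m_A=\xi_A\min\{e^{\beta\rho(A^*)}/\theta,\,K^2\}\big/Z_A(1).
\]
As $\Pr[\phi(A^*)=K^2]\le Z_A(2)/K^4$, we have $E\,z^m_A\le\xi_A(1/\theta+1/K)\le2\xi_A/\theta$.

Fix $c$, and put $\phi_A=\phi(A^*\setminus N^3[c])/Z_A(1)$ and $\chi_A=\mathbf 1[\deg_A(c)\ge m]$. By \eqref{down}, $z^m_A\ge\xi_A\chi_A\phi_A$. Apply Lemma~\ref{conc} with $P_A=A\setminus N^3[c]$ and $Q_A=A\cap N[c]$, and use \eqref{far}. Except with probability $K^{-2}$, either $c$ is covered or
\[
z^m(c)\ge\tfrac34\sum_{A\ni c}\xi_A\mathbf 1[\deg_A(c)\ge m]-1/K .
\]
For a survivor $c$ let $\lambda_c=\sum_{A\ni c}\xi_A\log_2(1+\deg_A(c))\ge1$. If the last inequality holds for all $m$, then $\sum_mz^m(c)\ge\lambda_c/2$. Buy the survivors for which $\sum_mz^m(c)<\lambda_c/2$. Put $z'=16\sum_mz^m$. It is tame, and $E\,w(z')=O(w(\xi))$ because $\sum_mm^{-1/4}$ is a geometric series.

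To define $\xi'$, keep $c$ in $A^*$ only if $\log_2(1+\deg_A(c))\le2\lambda_c$. Each customer loses $\xi$-weight less than $1/2$. Cut the kept part of $A^*$ into at most $1+|A^*|/j_0$ pieces of size at most $j_0$. The expected number of pieces is at most $2$. Color each piece greedily in $G$ with colors $1,2,\dots$, so that the color of $c$ is at most $\deg_A(c)$. Make each color class a column of weight $2\xi_A$. This gives (ii).

To a class of color $i\le j_0$ attach the number $(1+i)^{-4}$. Its members have $z'(c)\ge8\lambda_c\ge4\ln(1+i)$, which gives (i). Finally, $\sum_i(1+i)^{-2}<1$ gives the rest of (iii).
\end{proof}

\subsection{Halving the columns}

The next lemma is our form of the nibble. Alon, Bollob\'as, Kim and Vu \cite{ABKV} showed, for regular unweighted hypergraphs, that the nibble tolerates edge sizes up to roughly the logarithm of the ratio of degree to codegree. We need a weighted version, but only up to a constant factor.

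\begin{lemma}\label{halve}
Let $z$ and $\xi$ be tame, and let $j\le2\mu$ be a positive even integer. Suppose each column $A$ of $\xi$ is independent in $G$ and has $|A|\le j$. Suppose also that $e^{-z(c)}\le q_A$ for all $c\in A$, where $q_A\in[1/K,1/4]$. After sampling $z$, we can give each $A^*$ a weight $\xi^+_A$ such that:
\begin{itemize}
\item[(i)] $\xi^+_A\le e^{2j}\xi_A$, and $\xi^+_A=0$ if $|A^*|>j/2$;
\item[(ii)] $E\,\xi^+_A\le\frac32\sqrt{q_A}\,\xi_A$;
\item[(iii)] for each $c$, the probability that $c$ survives and $|\xi^+(c)-\xi(c)|>2/K$ is at most $K^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $A$, and write $q=q_A$ and $i=\lceil j\sqrt q\rceil\le j/2$. Put the members of $A$ in $j$ slots, leaving extra slots empty. Call a slot \emph{lit} if its customer survives or if its own independent coin shows heads. Choose the biases so that every slot is lit with probability exactly $q$. By repeated use of Lemma~\ref{indep}, the lit indicators are within total variation distance $j^2K^{-40}$ of independent ones. Define
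\[
p_0=\Pr[\mathrm{Bin}(j-1,q)=i-1],\qquad
\xi^+_A=\xi_A\Pr[\text{exactly $i$ slots are lit}\mid A^*]\big/p_0 .
\]
The coins are averaged out, so $\xi_A^+$ depends only on $A^*$. We have
\[
p_0\ge q^{i-1}(1-q)^j\ge e^{-j\sqrt q\ln(1/q)-j/3}\ge e^{-2j}\ge K^{-4},
\]
which gives (i). Since $\Pr[\mathrm{Bin}(j,q)=i]/p_0=jq/i\le\sqrt q$, we get $E\,\xi^+_A\le(\sqrt q+K^{-30})\xi_A$, which gives (ii).

For $c\in A$, let $\phi_A$ be the conditional probability, given $(A\setminus\{c\})^*$, that exactly $i-1$ of the other slots are lit, divided by $p_0$. Then $|E\phi_A-1|\le K^{-30}$, and $\xi^+_A=\xi_A\phi_A$ if $c$ survives. Lemma~\ref{conc}, with $P_A=A\setminus\{c\}$, $Q_A=\emptyset$ and $\chi_A=1$, gives (iii).
\end{proof}

\begin{proof}[Proof of Guarantee~\ref{cover}]
After Lemmas~\ref{prep} and~\ref{crowd}, apply Lemma~\ref{halve} for $j=j_0,j_0/2,\dots,2$. The first round uses $z'$, $\xi'$ and the numbers $q_A$ of Lemma~\ref{crowd}. Each later round takes the previous output as $\xi$, with $z=3\xi$ and all $q_A=1/4$. After each round, buy the survivors with $|\xi^+(c)-\xi(c)|>2/K$ and drop the columns of weight zero.

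Every remaining customer always has $1/2\le\xi(c)\le7$, so $e^{-3\xi(c)}\le1/4$. Over all rounds, weights grow by a factor of at most $e^{4j_0}\le K^8$, so all the weightings are tame. Thus each round meets the hypotheses of the lemma.

The first round samples at expected cost $O(L)$, and its output has expected cost $O(L)$. Each later round samples at expected cost at most $3w(\xi)$ and multiplies $E\,w(\xi)$ by at most $3/4$. These costs sum to $O(L)$. At the end every column has at most one customer, so buying all remaining customers costs at most $2w(\xi)$.

In Lemma~\ref{crowd} and the rounds together, a given customer is bought with probability $O(\mu/K^2)$. By \eqref{price} this costs $O(L)$. Adding the samples of $tx$ and $z$, the total is $(t+s+O(1))L$.

For the running time, convex quadratic programs are solvable in polynomial time. Since $|A|\le K$, the function $\rho$ on subsets of $A$ can be tabulated by enumeration. The law of $A^*$ follows by inclusion--exclusion from the explicit probabilities $\Pr[B\subseteq A^*]$. Both take $2^{O(K)}\le\Lambda$ polynomial-time steps.
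\end{proof}

\section{Randomized rounding for $k$-medians and facility location}

\begin{proof}[Proof of Theorem~\ref{main}]
The load is at most $n$ and $\alpha$ is increasing. So, adjusting $C$, we may assume that $\Lambda$ is sufficiently large and is $O(n)$. Apply Section~\ref{sec:filter} with $\epsilon=1/\ln\Lambda$, run the scheme, and let $F_1$ be the facilities it opens. Then $E\cost(F_1)\le Mk$ with $M=\alpha(\Lambda)+O(1)$.

By Markov's inequality, $\cost(F_1)\le(M+1)k$ with probability at least $1/(M+1)$. The scheme starts by sampling $tx$ with $t\ge\frac12\ln\Lambda$. So Lemma~\ref{filter}(b) gives
\[
\Pr[g_1(F_1)>d_1]\le\Lambda^{-1/4}\ln\Lambda\le\frac1{2(M+1)} .
\]
Repeat until $\cost(F_1)\le(M+1)k$ and $g_1(F_1)\le d_1$. This takes $O(\ln\Lambda)$ trials in expectation. Return $F=F_0\cup F_1$, with $F_0$ from Lemma~\ref{filter}(a). Every customer is covered, so $\dist(F)=g(F)\le d_0+d_1\le d$. For the variant, use $F_0'$ in place of $F_0$.
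\end{proof}

For $k$-medians, apply the theorem to an optimal fractional solution. For facility location, apply it to one that minimizes assignment cost plus $\alpha(\Delta)+C$ times facility cost.

\begin{corollary}
Let $\Delta\ge16$. Against fractional solutions, in expected polynomial time, facility location has a $[d+(\alpha(\Delta)+C)k]$-approximation algorithm, and weighted $k$-medians has a $[d;(\alpha(\Delta)+C)k+\max_f\cost(f)]$-approximation algorithm.
\end{corollary}

\section{Optimality among local rounding schemes}\label{sec:local}

Consider weightings $x$ with $x(c)=1$ for all $c$ and with columns of size at most $\Delta$. Form the incidence graph of columns and customers. Each column node carries $w_S$ and $x_S$, and every node carries an independent uniform label from $[0,1]$. A rounding scheme is \emph{local} if it almost surely outputs a cover and, for some $r=r(\Delta)$, its decision on each column depends only on the isomorphism type of the labeled ball of radius $r$ around it. Its \emph{ratio} is the supremum of its expected cost divided by $w(x)$. The scheme behind the $H_\Delta$ bound of \cite{Y00}, run with exponential clocks, is an example.

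We prove Theorem~\ref{local}. We may assume that $\Delta$ is large.

\begin{proof}[Proof of the upper bound]
Take $\Lambda=\Delta$ and $L=w(x)$. Every step in Section~\ref{sec:cover} is local except the solution of \eqref{qp}. Replace that by $T=\Delta^5$ steps of projected gradient ascent on the dual objective \eqref{dual} over $y\ge0$, starting from $0$. Each step is local, and the gradient is $s\Delta$-Lipschitz. With step size $1/(s\Delta)$, the result $\tilde y$ has objective within $s\Delta\|y\|^2/(2T)$ of that of the optimum $y$ \cite[Theorem~3.1]{BT}. Here $\|y\|^2\le9|U_i|\le9K\Delta\,x(\mathcal C_i)$.

Put $\tilde h_S=\frac s2(\tilde y(S)-\omega_S)\ge-s$. By first-order optimality of $y$, the gap in the objective is at least $\frac1s\sum_{S\in\mathcal C_i}x_S(\tilde h_S-h_S)^2$. Therefore
\[
\sum_{S\in\mathcal C_i}x_S(\tilde h_S-h_S)^2\le\frac{x(\mathcal C_i)}{\Delta^2},\qquad\text{and so}\qquad
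\sum_{\text{all }S}w_Sx_S|\tilde h_S-h_S|\le\frac{2L}\Delta .
\]
Thus the conclusions of Lemma~\ref{qplem} hold for $\tilde h$.

Buy each $c$ whose constraints in \eqref{qp} are violated by more than $1$ in total. Such a customer has $\sum_{S\ni c}x_S|\tilde h_S-h_S|\ge1$, so it costs at most $\sum_{S\ni c}w_Sx_S|\tilde h_S-h_S|$. The total is at most $2L$. For the other customers, the slack in \eqref{rate} absorbs the violation. The rest of the proof is unchanged.
\end{proof}

The lower bound uses the overlap method of Gamarnik and Sudan \cite{GS} and Rahman and Vir\'ag \cite{RV}, with a tree of correlated instances as in Huang and Sellke \cite{HS}. Dhawan and Wang \cite{DW} apply the method to hypergraphs of fixed uniformity. Here the uniformity $D$ grows with $\Delta$.

\begin{proof}[Proof of the lower bound]
Let $\tau=\alpha(\Delta)-10$, and suppose that a local scheme has ratio at most $\tau-1$. Put $\lambda=\lfloor\Delta/2\rfloor$ and $D=\lceil\ln^2\Delta\rceil$. We fix $\Delta$ and let $k\to\infty$.

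Take $Dk$ columns, each of cost $1$ and weight $1/D$. Each of $\lambda k$ customers independently joins a uniformly random set of $D$ columns. A customer lies in a column of size above $\Delta$ with probability at most $De^{-\Omega(\Delta)}\le1/\lambda$. Let each such customer pick its column of least label, and run the scheme on the other customers. This is a local rule, and its cover has expected size at most $\tau k$. Add columns independently at random to make the expected size exactly $\tau k$. By symmetry, each column is then picked with probability $\tau/D$.

The input is a list of independent items: the label of each column, and the label and columns of each customer. Balls of bounded radius have bounded second moment of size, by comparison with a branching process. So redrawing one item changes a number of decisions whose mean square is $O(1)$. Here and in the rest of this proof, $O(\cdot)$ may depend on $\Delta$ and the scheme, but not on $k$.

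Let $F$ and $F'$ be the outputs on two inputs whose first $u$ items are independent and whose other items agree. Let $\psi(u)=E|F\setminus F'|$. Then $\psi(0)=0$, consecutive values differ by $O(1)$, and the last value is $\tau(1-\tau/D)k$. By the Efron--Stein inequality, $|F|$ and $|F\setminus F'|$ have variance $O(k)$. Let $H=\lceil\log_2\tau\rceil$. For $1\le i\le H$, let $u_i$ be the least $u$ with $\psi(u)\ge(2i+1)k$, and put $u_0=0$.

Index $R=2^H$ inputs by the leaves of a complete binary tree, the leaves having height $0$. Items in positions $(u_{i-1},u_i]$ are drawn independently at each node of height $i-1$ and shared by the leaves below it. Items after $u_H$ are shared by all leaves. With probability tending to $1$, the outputs $F_l$ satisfy
\begin{equation}\label{tree}
(\tau-1)k\le|F_l|\le(\tau+1)k,\qquad 2ik\le|F_l\setminus F_{l'}|\le(2i+2)k
\end{equation}
for all leaves $l\ne l'$, where $i$ is the height of their lowest common ancestor. We show that, with probability tending to $1$, no tuple of covers satisfies \eqref{tree}.

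First count the tuples. Specify the set at the leftmost leaf. Then, for each internal node, specify the symmetric difference between the sets at the leftmost leaves of its two subtrees. For $1\le\sigma\le D$ there are at most $(eD)^{\sigma k}$ sets of at most $\sigma k$ columns. Since $\tau+1+R\sum_{i\ge1}(4i+4)2^{-i}\le14R$, there are at most $(eD)^{14Rk}$ tuples.

Now fix a tuple and a customer. Let $B_l$ be the event that $F_l$ misses this customer in input $l$. For large $k$,
\[
e^{-\tau-3}\le\big(1-(\tau+2)/D\big)^D\le\Pr[B_l]\le e^{1-\tau}.
\]
If $l$ and $l'$ meet at height $i$, then $\Pr[B_{l'}\mid B_l]\le e^{-2i}$. Indeed, if the two inputs share the customer, it must avoid at least $2ik$ further columns. If they do not, the events are independent, and $e^{1-\tau}\le e^{-2H}$. Hence
\[
\Pr\Big[\bigcup_lB_l\Big]\ge\sum_l\Pr[B_l]\Big(1-\sum_{i\ge1}2^{i-1}e^{-2i}\Big)\ge\tfrac12Re^{-\tau-3}.
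\]
Different customers are independent. So the expected number of tuples of covers satisfying \eqref{tree} is at most
\[
\exp\Big(Rk\big(14\ln(eD)-\tfrac12\lambda e^{-\tau-3}\big)\Big).
\]
Here $14\ln(eD)\le42\ln\ln\Delta$, while $\frac12\lambda e^{-\tau-3}\ge\frac16e^7\ln\ln\Delta$. The expectation tends to $0$, a contradiction.
\end{proof}

\section{Further directions}

For unrestricted polynomial-time algorithms, and for the integrality gap, we do not know whether the saving over $\ln\Delta$ has order $\ln\ln\ln\Delta$ or is as large as $\ln\ln\Delta$. Theorem~\ref{local} shows that a larger saving needs a non-local method. Can Theorem~\ref{main} be derandomized? The obstacle is the sum over all subsets in Lemma~\ref{max}. Finally, Young's analysis charges each facility the harmonic number of its own number of customers. Does the same refinement hold with $\alpha(\cdot)+O(1)$ in place of the harmonic number?

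\end{document}
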